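# A short proof that the generalized scalar curvature is a modified moment map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto proved that the generalized scalar curvature is a modified moment map on the space of almost generalized complex structures compatible with a fixed twisted generalized complex structure. We give a short, self-contained proof of the full theorem. It rests on one function, $\operatorname{Im}(L_e\phi,\phi)$, attached to a normalized pure spinor $\phi$, and uses no Nijenhuis tensors, connections or curvature. The moment map equation follows from a pointwise identity that needs neither integrability nor compatibility. In a separate final section, the same method answers a question of Goto: an ordinary equivariant moment map always exists.

## 1. Introduction

**Known results.** Fujiki [F] and Donaldson [D] showed that scalar curvature is a moment map in Kähler geometry. This was extended to toric generalized Kähler structures by Boulanger [B], to symplectic type by Goto [G1] (see also [ASU1]), and to structures with closed normalized local pure spinors in [G2].

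The general result is Goto's Theorem A in [G], restated as Theorem 1 below. Apostolov, Streets and Ustinovskiy [ASU2] deduced from Goto's variational formula an ordinary moment map on the locus of "adapted" structures. To my knowledge, the proof in [G] is the only proof of the general theorem.

That proof differentiates the equation $d_H\phi=(\eta+N)\cdot\phi$, where $N$ is the Nijenhuis tensor. Five lemmas [G, §6.2], which use integrability and compatibility, remove the terms containing $N$ and $\dot N$. The computation then passes from one pure spinor to the other and integrates by parts twice in the Mukai pairing. It imports the spinorial formula for the symplectic form from [G1].

**What is new.**

1. We give a shorter proof of Theorem 1, in §§3–4. Before differentiating, we extract a scalar identity in which $N$ does not occur (Lemma 2). The five lemmas become unnecessary, and the main computation takes three lines. No result of [G], [G1] or [G2] is assumed.
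2. The moment map equation holds pointwise up to an explicit divergence, for every function, without integrability or compatibility (Proposition 5).
3. The action always has an ordinary equivariant moment map (Theorem 6). This answers [G3, Problem 1.4] and is not needed for Theorem 1.

## 2. Setting and statement

### Standard facts

We recall the basic spinor calculus; see [Gu].

Let $M^{2n}$ be a closed manifold with a closed real 3-form $H$ and a volume form $\mathrm{vol}$. Functions are integrated against $\mathrm{vol}$. Let $E=TM\oplus T^*M$, with projection $\pi$ to $TM$ and pairing $\langle X+\xi,X+\xi\rangle=\xi(X)$. It acts on forms by $(X+\xi)\cdot\alpha=\iota_X\alpha+\xi\wedge\alpha$, so that $uv+vu=2\langle u,v\rangle$. These operations are extended complex linearly. Writing $\operatorname{div}e$ for the divergence of $\pi e$, we have
$$\operatorname{div}(fe)=f\operatorname{div}e+2\langle e,df\rangle. \tag{1}$$

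The Mukai pairing is $\langle\alpha,\beta\rangle_s=[\alpha\wedge\sigma\beta]_{2n}$, where $\sigma$ reverses the order of factors. The formula $(\alpha,\beta)\,\mathrm{vol}=i^{-n}\langle\alpha,\bar\beta\rangle_s$ defines a pointwise indefinite Hermitian form, which satisfies
$$(u\cdot\alpha,\beta)=-(\alpha,\bar u\cdot\beta). \tag{2}$$

Put $d_H=d+H\wedge$. The Lie derivative along $e=X+\xi$ is
$$L_e=d_H\,e+e\,d_H=\mathcal L_X+b\wedge,\qquad b=d\xi+\iota_XH.$$
Since $b\wedge$ is skew for the Mukai pairing, for real $e$ we have
$$(L_e\alpha,\beta)+(\alpha,L_e\beta)=\operatorname{div}\big((\alpha,\beta)\,e\big). \tag{3}$$

The rule $(L_eu)\cdot=[L_e,u\cdot]$ makes $L_e$ a derivation of $E$ over $X$ that preserves the pairing. It acts on endomorphisms by commutator. From the formulas for $L_e$ and $d_H^2=0$,
$$L_{df}=0,\qquad L_e\,df=d(Xf),\qquad [L_e,L_u]=L_{L_eu}. \tag{4}$$

Suppose $X$ and $b$ are real and globally defined, and let $F_t$ be the flow of $X$. Then $L_e$ generates the flow $\exp\big(\int_0^tF_s^*b\,ds\big)\wedge F_t^*$ on forms. This flow commutes with $d_H$, acts on $E$ by conjugation, and transforms Mukai pairings by $F_t^*$.

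An *almost generalized complex structure* is an orthogonal endomorphism $J$ of $E$ with $J^2=-1$. Its $+i$-eigenbundle $V=V_J$ is isotropic and annihilates a line of forms. A *unit spinor* of $J$ is a local section $\phi$ of this line with $(\phi,\phi)=1$. The complex forms decompose as $\bigoplus_kU_k$, where $U_k=\Lambda^k\bar V\cdot\phi$. For $u\in V$ and any $v$,
$$u\cdot U_k\subset U_{k-1},\qquad u\cdot v\cdot\phi=2\langle u,v\rangle\phi,\qquad (U_k,\phi)=0\quad(k>0). \tag{5}$$

The *potential* of $\phi$ is the unique real local section $a$ of $E$ such that the $U_1$-component of $d_H\phi$ is $ia\cdot\phi$. The structure $J$ is integrable exactly when $d_H\phi=ia\cdot\phi$. Any other unit spinor is locally $e^{ip}\phi$, and has potential $a+dp$. So $\pi a$ and $L_a$ are globally defined.

### Goto's theorem

Let $J$ and $K$ have unit spinors $\phi$ and $\psi$, with potentials $a$ and $z$. In the notation of [G], $K=\mathcal J_\psi$, $\eta=ia$ and $\zeta=iz$. The *generalized scalar curvature* $S=S(J,K)$ is defined by
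$$S\,\mathrm{vol}=\operatorname{Re}\Big(i^{-n}\langle\psi,L_\eta\bar\psi\rangle_s+i^{-n}\langle\phi,L_\zeta\bar\phi\rangle_s\Big)+2\langle\zeta,\eta\rangle\,\mathrm{vol}.$$
For real $e$, put
$$\theta_\phi(e)=\operatorname{Im}(L_e\phi,\phi).$$
Since $\operatorname{Re}\big(i(\psi,L_a\psi)\big)=\theta_\psi(a)$, the definition reads
$$S=\theta_\psi(a)+\theta_\phi(z)-2\langle a,z\rangle. \tag{6}$$

Now fix an integrable $K$. As in [G], the sign of $\mathrm{vol}$ is chosen so that $K$ has unit spinors. Let $\mathcal B$ be the space of almost generalized complex structures $J$ that commute with $K$ and for which $\langle G\,\cdot,\cdot\rangle$ is positive definite, where $G=-JK$. Its tangent vectors at $J$ are the skew endomorphisms that anticommute with $J$ and commute with $K$. Its symplectic form is
$$\Omega(A,B)=\int_M\omega(A,B),\qquad \omega(A,B)=-\tfrac1{16}\operatorname{tr}(JAB).$$

*Normalization.* Goto introduces $\Omega$ as $\int\operatorname{tr}(JAB)$, but proves his theorem with the expression $\int\operatorname{Im}(\dot\phi_1,\dot\phi_2)$. By Lemma 3, these differ by the factor $-1/16$. We use the normalization of his proof. For the bare trace form, replace $\mu$ below by $-16\mu$.

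Put
$$Z=\pi z,\qquad e_f=K\,df,\qquad X_f=\pi e_f,\qquad \{f,h\}=X_fh=2\langle K\,df,dh\rangle.$$
Let $\mathfrak g_0=\{f\in C^\infty(M,\mathbb R):Zf=0\}$. Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_0$, with bracket
$$[(f_1,g_1),(f_2,g_2)]=\big(\{f_1,f_2\},\ \{f_1,g_2\}-\{f_2,g_1\}\big).$$
Goto's extended action and his map $\mu:\mathcal B\to\mathfrak g_0^*$ are
$$D_{f,g}=L_{e_f}+igL_\zeta=L_{e_f}-gL_z,\qquad \mu_f(J)=\int_M f\,S(J,K).$$

**Theorem 1** (Goto). *The map $\mu$ is a modified moment map for the splitting $f\mapsto(f,-2f)$. That is:*

(a) *$\mathfrak g_0$ and $\mathfrak g$ are Lie algebras, $D$ is a representation of $\mathfrak g$, and the vector fields $J\mapsto D_{f,g}J$ are tangent to $\mathcal B$ and preserve $\Omega$;*

(b) *$d\mu_f(\dot J)=\Omega(D_{f,-2f}J,\dot J)$ for all $f\in\mathfrak g_0$ and $\dot J\in T_J\mathcal B$;*

(c) *$d\mu_f(D_{h,0}J)=\mu_{\{f,h\}}(J)$ for all $f,h\in\mathfrak g_0$.*

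We also verify the facts implicit in this statement: $S$ is well defined, every $J\in\mathcal B$ has unit spinors, and $\Omega$ is symplectic.

## 3. The moment map equation

In this section, $J$ and $K$ are any two almost generalized complex structures that have unit spinors.

**Lemma 2.** *For every real local section $e$,*
$$\theta_\phi(e)=2\langle a,e\rangle+\tfrac12\operatorname{div}(Je).$$

*Proof.* The section $u=e-iJe$ lies in $V$, so $L_u\phi=u\cdot d_H\phi$. By (5), only the $U_1$-component of $d_H\phi$ contributes to the pairing with $\phi$. Hence
$$(L_e\phi,\phi)-i(L_{Je}\phi,\phi)=2i\langle u,a\rangle.$$
Take imaginary parts, noting that $\operatorname{Re}(L_{Je}\phi,\phi)=\frac12\operatorname{div}(Je)$ by (3). ∎

Applying the lemma to $\theta_\psi(a)$ turns (6) into
$$S=\tfrac12\operatorname{div}(Ka)+\theta_\phi(z). \tag{7}$$
This does not depend on the choice of $\psi$, because $L_z$ does not. By the symmetry of (6), it does not depend on the choice of $\phi$ either. So $S$ is well defined.

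Next we express $\omega$ by spinors. Let $A$ be a real skew endomorphism anticommuting with $J$, so that $A$ exchanges $V$ and $\bar V$. Say that a form $\alpha$ *represents* $A$ if
$$2u\cdot\alpha=i(Au)\cdot\phi\qquad\text{for all }u\in V.$$
The identity $(v-iJv)\cdot\phi=0$ holds for all $v$. Differentiating it and then taking $v\in V$ gives two examples:

- along a path $(J_t,\phi_t)$, the form $\dot\phi$ represents $\dot J$;
- for real $e$, the form $L_e\phi$ represents $L_eJ$.

**Lemma 3.** *If $\alpha,\beta$ represent $A,B$ and $(\beta,\phi)=0$, then $\operatorname{Im}(\alpha,\beta)=\omega(A,B)$.*

*Proof.* Choose bases $u_j$ of $V$ and $v_j$ of $\bar V$ with $2\langle u_j,v_k\rangle=\delta_{jk}$. The operator $\sum_j v_ju_j$ is multiplication by $k$ on $U_k$. It sends $\beta$ to $\frac i2\sum_j v_j\cdot Bu_j\cdot\phi\in U_2$. Since $\beta$ has no $U_0$-component,
$$\beta=\tfrac i4\sum_j v_j\cdot Bu_j\cdot\phi. \tag{8}$$
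By (2) and (5),
$$
\begin{aligned}
(\alpha,\beta)&=-\tfrac i4\sum_j(B\bar u_j\cdot\bar v_j\cdot\alpha,\phi)
=\tfrac18\sum_j(B\bar u_j\cdot A\bar v_j\cdot\phi,\phi)\\
&=\tfrac14\sum_j\langle B\bar u_j,A\bar v_j\rangle
=-\tfrac18\operatorname{tr}(AB|_{\bar V}).
\end{aligned}
$$
The projection onto $\bar V$ is $\frac12(1+iJ)$, so the imaginary part is $-\frac1{16}\operatorname{tr}(JAB)$. ∎

Let $J_t$ be a smooth path through $J=J_0$, with dots denoting derivatives at $t=0$. Choose local unit spinors $\phi_t$ smoothly in $t$. Then $(\dot\phi,\phi)=ip$ for a real function $p$. After replacing $\phi_t$ by $e^{-itp}\phi_t$, we have $(\dot\phi,\phi)=0$. We call such a choice *horizontal*.

**Lemma 4.** *For a horizontal choice and every fixed real local section $e$,*
$$\dot\theta_\phi(e)=2\,\omega(L_eJ,\dot J), \tag{9}$$
$$\langle\dot a,e\rangle=\omega(L_eJ,\dot J)-\tfrac14\operatorname{div}(\dot Je). \tag{10}$$
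*In particular, $\dot a$ is a global section of $E$.*

*Proof.* By (3), $(L_e\dot\phi,\phi)=-(\dot\phi,L_e\phi)$. Therefore
$$\dot\theta_\phi(e)=\operatorname{Im}\big[(L_e\phi,\dot\phi)-(\dot\phi,L_e\phi)\big]=2\operatorname{Im}(L_e\phi,\dot\phi),$$
and Lemma 3 gives (9). Differentiating Lemma 2 now gives (10). The right side of (10) involves no spinor, so the local sections $\dot a$ agree on overlaps. ∎

Formula (10) is the analogue of an identity for ordinary almost complex structures, which García-Prada, Salamon and Trautwein prove using a torsion-free connection [GST, proof of Theorem 2.6(ii)].

**Proposition 5.** *With $K$ fixed, every $f\in C^\infty(M,\mathbb R)$ satisfies*
$$f\dot S=\omega\big(L_{K\,df}J+2fL_zJ,\ \dot J\big)+\operatorname{div}\big(\tfrac12fK\dot a-\tfrac14\dot JK\,df\big).$$

*Proof.* Use (7) and (9), then (1) and the skewness of $K$, and then (10) with $e=K\,df$:
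$$
\begin{aligned}
f\dot S-2f\,\omega(L_zJ,\dot J)&=\tfrac12f\operatorname{div}(K\dot a)\\
&=\tfrac12\operatorname{div}(fK\dot a)+\langle\dot a,K\,df\rangle\\
&=\tfrac12\operatorname{div}(fK\dot a)+\omega(L_{K\,df}J,\dot J)-\tfrac14\operatorname{div}(\dot JK\,df).\qquad\blacksquare
\end{aligned}
$$

**Proof of Theorem 1(b).** Integrate Proposition 5 over $M$. The divergence of a global section integrates to zero, and $L_{K\,df}+2fL_z=D_{f,-2f}$. ∎

## 4. The action and equivariance

From now on $K$ is integrable, so $d_H\psi=iz\cdot\psi$.

**Proof of Theorem 1(a).** We start with two short computations, which also appear in [G, §5]. First, $d_H(z\cdot\psi)=-i\,d_H^2\psi=0$. Second, $u=e_f+i\,df$ annihilates $\psi$, and $L_u=L_{e_f}$ by (4). Hence, for every real $f$,
$$L_z\psi=i\langle z,z\rangle\psi,\qquad L_{e_f}\psi=i\,u\cdot z\cdot\psi=\big(2i\langle e_f,z\rangle-Zf\big)\psi.$$
A multiple of $\psi$ represents only the zero endomorphism. Together with (3), this gives
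$$L_zK=L_{e_f}K=0,\qquad \operatorname{div}Z=0,\qquad \operatorname{div}X_f=-2Zf. \tag{11}$$

By (4) and (11), $L_{e_f}e_h=e_{\{f,h\}}$ and $L_ze_h=e_{Zh}$. Thus
$$[L_{e_f},L_{e_h}]=L_{e_{\{f,h\}}},\qquad [L_z,L_{e_h}]=L_{e_{Zh}}. \tag{12}$$
The underlying vector fields satisfy $[X_f,X_h]=X_{\{f,h\}}$ and $[Z,X_h]=X_{Zh}$. The first relation is the Jacobi identity for the skew bracket $\{\,,\}$. The second says that $Z$ is a derivation of this bracket. So $\mathfrak g_0=\ker Z$ is a Lie algebra, and $\mathfrak g$ is its semidirect product with its adjoint module.

For functions in $\mathfrak g_0$, (12) and the Leibniz rule give
$$[D_{f_1,g_1},D_{f_2,g_2}]=L_{e_{\{f_1,f_2\}}}-\big(\{f_1,g_2\}-\{f_2,g_1\}\big)L_z.$$
So $D$ is a representation.

By (11), $D_{f,g}$ is a derivation of $E$ that preserves the pairing and $K$, and it lies over the divergence-free field $X_f-gZ$. Its flow therefore consists of orthogonal automorphisms of $E$ that preserve $K$ and cover volume-preserving diffeomorphisms. Such automorphisms preserve $\mathcal B$ and $\Omega$. ∎

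**Proof of Theorem 1(c).** Let $\Psi_t$ be the flow of $L_{e_h}$, covering the flow $F_t$ of $X_h$. It preserves $d_H$, the Clifford action and the Mukai pairing. By (11), it also preserves $K$ and $\mathrm{vol}$. These are all the data entering the definition of $S$, so $S(\Psi_tJ,K)=F_t^*S(J,K)$. Hence
$$\mu_f(\Psi_tJ)=\int_M(F_{-t}^*f)\,S(J,K). \tag{13}$$
Differentiate at $t=0$ and use $-X_hf=\{f,h\}$. ∎

It remains to check two standard facts about the setting.

*Every $J\in\mathcal B$ has unit spinors.* At a point, $G=-1$ on $V_J\cap\bar V_K$. So this space has a basis $v_1,\dots,v_n$ with $-2\langle v_j,\bar v_k\rangle=\delta_{jk}$. The form $\phi=v_1\cdots v_n\cdot\psi$ is annihilated by $V_J=(V_J\cap V_K)\oplus(V_J\cap\bar V_K)$, and (2) gives $(\phi,\phi)=1$. Thus the Hermitian form is positive on the spinor line of $J$, and any local generator can be normalized.

*The form $\Omega$ is symplectic.* The exterior derivative of $\omega$ along $\mathcal B$ is a sum of traces of products of three tangent vectors. Such a product anticommutes with $J$ and is therefore traceless. So $\Omega$ is closed. A tangent vector $A$ is skew and anticommutes with $G$, so it is symmetric for the positive metric $\langle G\,\cdot,\cdot\rangle$. Also $JA$ is tangent, and $\Omega(JA,A)=\frac1{16}\int\operatorname{tr}A^2>0$ for $A\ne0$.

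This completes the proof of Theorem 1.

**Remark.** Formula (11) explains the coefficient $-2$ in Goto's splitting. The field $X_f+2fZ$ underlying $D_{f,-2f}$ is divergence-free for every smooth $f$, whether or not $Zf=0$.

## 5. Supplement: an ordinary moment map always exists

Nothing above depends on this section. An ordinary equivariant moment map on all of $\mathcal B$ was known to exist when some $J\in\mathcal B$ satisfies $L_zJ=0$ [G]. Goto [G3] constructed one in the weighted almost Kähler setting by long-time averaging of a phase, and asked whether the general case can be treated similarly. We combine his averaging idea with (9).

**Theorem 6.** *There is a map $r:\mathcal B\to L^\infty(M)$ such that the functions*
$$m_{f,g}(J)=\mu_f(J)-\int_M(2f+g)\,r(J)$$
*satisfy $dm_\gamma=\Omega(D_\gamma J,\cdot)$ and $\Omega(D_\gamma J,D_{\gamma'}J)=m_{[\gamma,\gamma']}(J)$ for all $\gamma,\gamma'\in\mathfrak g$. In particular, $S-2r$ is an equivariant moment map for $\mathfrak g_0$.*

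We do not claim that $r(J)$ is a smooth function on $M$.

For $J\in\mathcal B$, put $|u|^2=2\langle Gu,\bar u\rangle$. For $B\in T_J\mathcal B$, let $\|B\|$ be the corresponding pointwise operator norm.

**Lemma 7.** *Let $\phi,\chi$ be unit spinors of $J,J'\in\mathcal B$ at the same point. Then $(\phi,\chi)\neq0$. If $\beta$ represents $B\in T_J\mathcal B$ and $(\beta,\phi)=0$, then*
$$|(\beta,\chi)|\le\tfrac n2\,\|B\|\,|(\phi,\chi)|.$$

*Proof.* Write $u=u'+u''$ with $u'\in V_J$ and $u''\in\bar V_J$. Then
$$-2i\langle Ku,\bar u\rangle=|u'|^2-|u''|^2.$$
The same formula for $J'$ shows that the left side is negative definite on $\bar V_{J'}$. So $\bar V_{J'}$ is the graph of a map $\epsilon:\bar V_J\to V_J$ of norm less than 1. By (2), for $v\in\bar V_J$ and any form $\alpha$,
$$(v\cdot\alpha,\chi)=-(\epsilon v\cdot\alpha,\chi).$$
If $(\phi,\chi)$ were zero, induction on $k$ would give $(U_k,\chi)=0$ for all $k$, contradicting $(\chi,\chi)=1$.

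Applying the same identity to (8) gives
$$(\beta,\chi)=-\tfrac i4\sum_{j=1}^{2n}2\langle\epsilon v_j,Bu_j\rangle\,(\phi,\chi).$$
Take the $u_j$ orthonormal and $v_j=G\bar u_j$. Then $|2\langle\epsilon v_j,Bu_j\rangle|\le\|B\|$ for each $j$. ∎

*Proof of Theorem 6.* Let $\Phi_t$ be the flow of $-L_z$. By (11) it preserves $K$ and $\mathrm{vol}$. For unit spinors $\phi$ of $J$ and $\chi$ of $\Phi_tJ$, define
$$w_t(J)=\theta_\phi(z)-\operatorname{Im}\frac{(L_z\phi,\chi)}{(\phi,\chi)},\qquad r_T(J)=\frac1{2T}\int_0^Tw_t(J)\,dt.$$
Only the $U_2$-component of $L_z\phi$ contributes to $w_t$, and this component is given by (8) with $B=L_zJ$. So $w_t$ is independent of the choice of spinors, and Lemma 7 gives $|w_t|\le\frac n2\|L_zJ\|$.

Fix a free ultrafilter on the positive integers. Let $r(J)$ be the weak-$*$ limit along it of the bounded sequence $r_T(J)\in L^\infty(M)$.

*The derivative of $r$.* Take a path $J_s$, with dots now denoting $s$-derivatives. Locally in $M\times\mathbb R$, choose $\phi$ horizontal and take $\chi=\Phi_t\phi'$, where $\phi'$ is a horizontal choice of unit spinors of $J_s$ near the translated point. Put $P=(\phi,\chi)$. Since $\partial_t\chi=-L_z\chi$ and $\operatorname{div}Z=0$, formula (3) gives $(L_z\phi,\chi)=(Z+\partial_t)P$. By (9),
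$$\dot w_t=2\,\omega(L_zJ,\dot J)-(Z+\partial_t)c_t,\qquad c_t=\operatorname{Im}\frac{\dot P}{P}=\operatorname{Im}\frac{(\dot\phi,\chi)+(\phi,\dot\chi)}{(\phi,\chi)}.$$

By (8), $c_t$ is independent of the horizontal choices, so it is globally defined. The form $\dot\chi$ is orthogonal to $\chi$ and represents $\Phi_t\dot J$, whose norm at $\Phi_tJ$ is a pullback of $\|\dot J\|$. Applying Lemma 7 to both terms gives $|c_t|\le n\sup_M\|\dot J\|$ for all $t$.

For $g\in\mathfrak g_0$ we have $\int_M g\,Zc_t=0$. Therefore
$$\left|\frac d{ds}\int_Mg\,r_T(J_s)-\Omega(gL_zJ_s,\dot J_s)\right|\le\frac nT\,\|g\|_{L^1}\sup_M\|\dot J_s\|.$$
Integrate in $s$ over a compact interval and pass to the limit in $T$. This shows that $J\mapsto\int_M g\,r(J)$ has differential $\Omega(gL_zJ,\cdot)$. With Theorem 1(b), we obtain $dm_{f,g}=\Omega(D_{f,g}J,\cdot)$.

*Equivariance.* For $h\in\mathfrak g_0$, the flow $\Psi_s$ of $L_{e_h}$ commutes with $L_z$ by (12), and it preserves $\mathrm{vol}$. So $w_t(\Psi_sJ)=F_s^*w_t(J)$, and hence $r(\Psi_sJ)=F_s^*r(J)$. The argument of (13) then applies to $r$ as well as to $S$. It gives
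$$\Omega(D_\gamma J,D_{\gamma'}J)=m_{[\gamma,\gamma']}(J)$$
whenever $\gamma'=(h,0)$. By bilinearity and skew-symmetry, only the case $\gamma=(0,g_1)$, $\gamma'=(0,g_2)$ remains. There both sides vanish, because $\omega(L_zJ,L_zJ)=0$ and $[\gamma,\gamma']=0$. ∎

## References

[ASU1] V. Apostolov, J. Streets, Y. Ustinovskiy, *The Riemannian and symplectic geometry of the space of generalized Kähler structures*, Comment. Math. Helv. 100 (2025), 147–223.

[ASU2] V. Apostolov, J. Streets, Y. Ustinovskiy, *Formal structure of scalar curvature in generalized Kähler geometry*, arXiv:2404.14595.

[B] L. Boulanger, *Toric generalized Kähler structures*, J. Symplectic Geom. 17 (2019); arXiv:1509.06785.

[D] S. K. Donaldson, *Remarks on gauge theory, complex geometry and 4-manifold topology*, in Fields Medallists' Lectures, World Scientific, 1997, 384–403.

[F] A. Fujiki, *Moduli space of polarized algebraic manifolds and Kähler metrics*, Sugaku Expositions 5 (1992), 173–191.

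[G] R. Goto, *Generalized scalar curvature and modified moment map in generalized Kähler geometry*, arXiv:2105.13654 (2021; version 2, July 2026).

[G1] R. Goto, *Scalar curvature as moment map in generalized Kähler geometry*, J. Symplectic Geom. 18 (2020); arXiv:1612.08190.

[G2] R. Goto, *Matsushima–Lichnerowicz type theorems of Lie algebra of automorphisms of generalized Kähler manifolds of symplectic type*, arXiv:2008.02026.

[G3] R. Goto, *Equivariant moment maps and the Ricci cocycle in weighted Fujiki–Donaldson theory*, arXiv:2610.24543.

[GST] O. García-Prada, D. Salamon, S. Trautwein, *Complex structures, moment maps, and the Ricci form (Extended Version)*, arXiv:1805.00536.

[Gu] M. Gualtieri, *Generalized complex geometry*, Ann. of Math. 174 (2011), 75–123; arXiv:math/0703298.
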